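\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\aF}{\mathfrak{a}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\xar}{\longrightarrow}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\e}{\operatorname{end}}
\newcommand{\beg}{\operatorname{beg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
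\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Higher associated graded modules]{A sharp criterion for the depth of \\ higher associated graded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Noetherian local ring with $\depth A \geq r \geq 2$. We give a necessary and sufficient condition for $\depth G_{\m^n}(A) \geq r$ for all $n \gg 0$ which involves only the ring $G_{\m^{r-1}}(A)$. The case $r = 2$ is a theorem of Puthenpurakal. The exponent $r-1$ is optimal for every $r$, even for \CM\ rings. A version of the criterion holds for arbitrary ideals and modules. We also determine all the functions $n \mapsto \depth G_{\m^n}(A)$ that occur for \CM\ rings.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\m)$ be a Noetherian local ring, $M \neq 0$ a finite $A$-module and $I$ an ideal of definition for $M$. Put $G_I(M) = \bigoplus_{n \geq 0} I^nM/I^{n+1}M$. We write $\lambda(-)$ for length and $H^i(-)$ for local cohomology with support in the maximal homogeneous ideal. For large $n$ the depth of $G_{I^n}(M)$ has a constant value $\xi_I(M) \leq \depth M$. This is due to Elias \cite{El} for rings and to Puthenpurakal \cite{P1} for modules. The main result of \cite{P1} (9.3 and 9.4 there) says that if $\depth M \geq 2$ then
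\[
\xi_I(M) \geq 2 \iff H^1(G_I(M))_{-1} = 0 .
\]
For $M = A$ and $I = \m$ this is the vanishing of one component of an Ext module over a polynomial ring, so it can be tested by machine.

For values above two, the general descriptions of $\xi_I(M)$ known to us use the whole Rees module. One is the formula \cite[7.5]{P1}, in terms of the non-finite module $L^I(M) = \bigoplus_{n \geq 0}M/I^{n+1}M$. Another, for the \CM\ property, is the theorem of Sancho de Salas on the cohomology of the blowup; see \cite{SS} and \cite[4.3]{Li}. Our main theorem covers every value, and it needs only one power of $I$, with an exponent independent of $A$, $I$ and $M$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $\depth M \geq r \geq 2$. Fix any $c \geq r-1$ and set $h^j(n) = \lambda(H^j(G_{I^c}(M))_n)$. Then $\depth G_{I^n}(M) \geq r$ for all $n \gg 0$ if and only if}
\begin{enumerate}[\rm (a)]
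\item \textit{$H^i(G_{I^c}(M))$ has finite length for $2 \leq i < r$, and}
\item \textit{$h^i(-1) - h^{i-1}(-2) + \cdots + (-1)^{i-1}h^1(-i) = 0$ for $1 \leq i < r$.}
\end{enumerate}
\medskip

For $r = 2$ and $c = 1$, condition (a) is empty and we recover the theorem of \cite{P1}. Corollary \ref{ext} gives the statement in terms of Ext modules.

\medskip
\noindent\textbf{Technique:} As in \cite{P1} we work with $W^i = H^i(L^I(M)(-1))$. These are modules over the extended Rees ring, and we study the action of $u = t^{-1}$ on them. The new point is Theorem \ref{ann}. Suppose $W^j_0 = 0$ for $j < i$. Then:
\begin{enumerate}[\rm 1.]
\item If $W^i_0 = 0$, then $u^{i-1}$ kills $W^i_n$ for every $n < 0$.
\item If $W^i_0 \neq 0$, then $u^i$ kills a non-zero element of $W^i_0$.
\end{enumerate}
For $i = 1$ these are the two steps in the proof of \cite[9.3]{P1}. For $i \geq 2$ the negative components of $W^i$ need not vanish in case 1, and the uniform annihilator takes the place of vanishing.

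\medskip
\noindent\textbf{Further results:}

\noindent\textbf{I.} The exponent $r-1$ cannot be lowered. For each $d \geq 3$ we construct $d$-dimensional \CM\ local rings $A_2,\ldots,A_d$ such that
\[
\xi_\m(A_j) = j \quad \text{and} \quad G_{\m^c}(A_j) \cong G_{\m^c}(A_d) \ \text{ for all } c < j;
\]
see Theorem \ref{sharp}. All these rings have the same tangent cone. So for $r \geq 3$ no condition on $G_\m(A)$ alone can characterize $\xi_\m(A) \geq r$. Condition (a) cannot be omitted, and (b) cannot be replaced by the vanishing of the $h^i(-1)$; see \ref{exa} and \ref{exb}.

\noindent\textbf{II.} Theorem \ref{general} gives a criterion for an arbitrary ideal $I$ in a Noetherian ring. It uses only $\bigoplus_n I^nM/I^{n+r-1}M$, and it also applies to the grade of $G_{I^n}(A)_+$ on $G_{I^n}(M)$. Ghosh, Mallick and Puthenpurakal \cite{GMP} treat the threshold $2$ for this grade. They show that the grade is eventually constant when $A$ is \CM, $M$ is maximal \CM\ and $\dim A/I \leq 2$, and their introduction suggests that this may fail for $\dim A/I \geq 3$. By Theorem \ref{limit} it never fails.

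\noindent\textbf{III.} Item X of the introduction of \cite{P2} leaves open whether $\xi_I(M/xM) \geq \xi_I(M) - 1$ for $M$ \CM\ and $x$ superficial. The answer is no: the value can drop from $d$ to $1$ (Corollary \ref{drop}). Example \ref{dimtwo} is a ring of the kind asked for in \cite[7.14]{P1}.

\noindent\textbf{IV.} Theorem \ref{functions} classifies the functions $n \mapsto \depth G_{\m^n}(A)$ for \CM\ rings of a given dimension. The analogous problem for the depth of a polynomial ring modulo the powers of an ideal was solved in \cite{HNTT}.

\medskip
The paper is arranged as follows. Section 1 fixes notation and the exact sequences we use. The annihilation theorem is proved in section 2. In section 3 we express the limit depth through the $W^i$, and in section 4 we prove the criteria. Section 5 constructs \CM\ rings with prescribed $W^i$. This is used in section 6 for optimality and in section 7 for depth functions.

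\section{Preliminaries}

Our references for commutative algebra and local cohomology are \cite{BH} and \cite{BSh}. The facts in this section are standard or are mild extensions of results in \cite{P1}.

\begin{s}\label{setup}\textbf{Setup:}
$A$ is a Noetherian ring, $M$ is a finite $A$-module, and $I \subseteq \aF$ are ideals with $\aF M \neq M$. Write $I = (x_1,\ldots,x_s)$ and $\aF = (a_1,\ldots,a_v)$, and let $g = \grade(\aF,M)$. Put $I^n = A$ for $n \leq 0$. Set
\[
R = A[It], \qquad R^* = A[It,t^{-1}], \qquad u = t^{-1}, \qquad \M = \aF R + R_+ .
\]
We write $H^i(-)$ for $H^i_\M(-)$ and $G$ for $G_I(M)$, and we put
\[
\depth_\aF G = \grade(\M, G) = \min\{ i \mid H^i(G) \neq 0\}.
\]
When $I$ is replaced by a power, $\aF$ is kept fixed. If $A$ is local and $\aF = \m$, this is the usual depth and we drop the subscript. If $\aF = I$, it is the grade of $G_I(A)_+$ on $G$.

Consider the graded $R^*$-modules
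\[
\cL = M[t,t^{-1}]\Big/\bigoplus_{n \in \Z} I^nMt^n = \bigoplus_{n \geq 1} M/I^nM \qquad \text{and} \qquad W^i = H^i(\cL).
\]
In the notation of \cite{P1}, $\cL = L^I(M)(-1)$. Each element of $W^i$ is killed by a power of $u$ and by a power of $\M$. Also $W^0_n = 0$ for $n \leq 0$.
\end{s}

\begin{s}\label{facts}
If $E$ is a finite graded $R$-module, then $H^i(E)_n = 0$ for $n \gg 0$. This holds for $H^i_{R_+}$ by \cite[15.1.5]{BSh}, and it passes to $H^i$ by the spectral sequence $H^p_\aF(H^q_{R_+}(E)_n) \Rightarrow H^{p+q}(E)_n$.

The Veronese functor $E^{<c>} = \bigoplus_n E_{cn}$ commutes with $H^i$, as one sees from the \v{C}ech complex on $a_1,\ldots,a_v,(x_1t)^c,\ldots,(x_st)^c$. Hence replacing $I$ by $I^c$ replaces $W^i$ by $(W^i)^{<c>}$.
\end{s}

\begin{s}\textbf{A family of exact sequences:}
For $c \geq 1$ set
\[
G^{[c]} = G^{[c]}_I(M) = \bigoplus_{n \in \Z} I^nM/I^{n+c}M .
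\]
This is the extended Rees module modulo $u^c$. We have $G^{[1]} = G$ and $(G^{[c]})^{<c>} = G_{I^c}(M)$. The sequence
\[
0 \xar G^{[c]}(-c) \xar \cL \xrightarrow{\ u^c\ } \cL(-c) \xar 0
\]
is exact; for $c = 1$ it is the first fundamental exact sequence of \cite{P1}. It gives exact sequences
\begin{equation}\label{les}
W^{i-1}_n \xrightarrow{\ u^c\ } W^{i-1}_{n-c} \xrightarrow{\ \delta_c\ } H^i(G^{[c]})_{n-c} \xrightarrow{\ \epsilon_c\ } W^i_n \xrightarrow{\ u^c\ } W^i_{n-c}.
\end{equation}
Let $\pi_j \colon G^{[j]} \to G$ be the natural surjection. Let $\iota_c \colon G \to G^{[c]}(1-c)$ be given by the inclusions $I^nM/I^{n+1}M \subseteq I^{n+1-c}M/I^{n+1}M$. We use the same letters for the induced maps on cohomology. Then
\begin{equation}\label{compat}
\epsilon_1\pi_j = u^{j-1}\epsilon_j, \qquad \epsilon_c\iota_c = \epsilon_1, \qquad \iota_c\delta_1 = \delta_c u^{c-1}.
\end{equation}
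The first two identities hold already for the maps of modules. The third holds because $(\iota_c, 1, u^{c-1})$ is a morphism from the short exact sequence for $1$ to the one for $c$.
\end{s}

\begin{lemma}\label{basic}
(With hypothesis as in \ref{setup}.)
\begin{enumerate}[\rm 1.]
\item $W^i_n \cong H^i_\aF(M)$ for $n \gg 0$.
\item $\depth_\aF G_{I^n}(M) = \min\{ i \mid W^i_m \neq 0 \text{ for some } m \in n\Z \}$ for every $n \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The kernel of $M[t] \to \cL$ is a finite $R$-module, so $W^i_n \cong H^i(M[t])_n$ for $n \gg 0$. The module $M[t,t^{-1}]/M[t]$ is $R_+$-torsion and lives in negative degrees, so its local cohomology lives in negative degrees too. Finally $\M$ and $\aF$ generate the same ideal of $A[t,t^{-1}]$, so $H^i(M[t,t^{-1}])_n = H^i_\aF(M)$.

2. By \ref{facts} we may take $n = 1$. Let $i$ be least with $W^i \neq 0$; it exists by 1. By (\ref{les}) we have $H^j(G) = 0$ for $j < i$, and $H^i(G)(-1) \cong (0 :_{W^i} u)$. The latter is non-zero because $W^i$ is $u$-torsion.
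\end{proof}

\section{An annihilation theorem}

In this section the setup is as in \ref{setup}. The main tool is the linear resolution of a power of the ideal of variables. This resolution is used for a Brian\c{c}on-Skoda theorem in \cite{MMRS}.

\begin{s}\label{tower}
Let $S = A[X_1,\ldots,X_s]$ act on $R^*$-modules through $X_l \mapsto x_lt$. Let $D$ be the \v{C}ech complex of $\cL/W^0$ on $a_1,\ldots,a_v$. Let $C$ be the tensor product of $D$ with the \v{C}ech complex of $S$ on $X_1,\ldots,X_s$. Both are complexes of graded $R^*$-modules in cohomological degrees $\geq 0$. The terms of $D$ vanish in internal degrees $\leq 0$. Moreover
\[
H^0(C) = 0 \qquad \text{and} \qquad H^j(C) = W^j \quad \text{for } j \geq 1.
\]

Fix $i, m \geq 1$. The module $S/S_+^m$ has a finite graded free resolution $F$ with
\[
F_0 = S \qquad \text{and} \qquad F_l = S(-m-l+1)^{b_l} \quad \text{for } l \geq 1,
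\]
in which $F_1 \to F_0$ is given by the monomials of degree $m$; see \cite{BE}. Let $F_{\leq l}$ be the subcomplex $F_l \to \cdots \to F_0$, and define graded $R^*$-modules
\[
T_l = H^i\big(\Hom_S(F_{\leq l}, C)\big).
\]
Thus $T_0 = W^i$. The inclusion $F_{\leq l-1} \subseteq F_{\leq l}$ induces an $R^*$-linear map $T_l \to T_{l-1}$, and for $l \geq 1$ and all $n$ an exact sequence
\begin{equation}\label{lift}
(T_l)_n \xar (T_{l-1})_n \xar \big(H^{i+1-l}(C)_{n+m+l-1}\big)^{b_l}.
\end{equation}
For $l = 1$ the second map is, up to sign, multiplication by the monomials of degree $m$.
\end{s}

\begin{lemma}\label{Tzero}
$(T_i)_n = 0$ for $n \leq 1-m-i$.
\end{lemma}
\begin{proof}
Since $H^0(C) = 0$, the map $T_{i+1} \to T_i$ is onto by (\ref{lift}). So it suffices to treat $T_{i+1}$. As $C$ has no terms in negative cohomological degrees, $T_{i+1} = H^i(\Hom_S(F,C))$.

The kernel of the projection $C \to D$ is a bounded complex. Its terms are direct sums of modules $V$ on which some $X_l$ acts bijectively, and for such $V$ we have $\Ext^*_S(S/S_+^m, V) = 0$. Hence $T_{i+1} \cong H^i(\Hom_S(F,D))$. This is a subquotient of $\bigoplus_{l=0}^{i} \Hom_S(F_l, D^{i-l})$. In degree $n$ that sum involves only components of $D$ of internal degree at most $n+m+i-1 \leq 0$, and these are zero.
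\end{proof}

\begin{proposition}\label{stair}
Let $i, m \geq 1$ and assume $W^j_0 = 0$ for $1 \leq j < i$. If $w \in W^i_{-m}$ and $S_+^m w = 0$, then $u^{i-1}w = 0$.
\end{proposition}
\begin{proof}
For $l = 1,\ldots,i$ we find $w_l \in (T_l)_{1-m-l}$ with image $u^{l-1}w$ in $T_0$. The element $w_1$ exists by (\ref{lift}), because $S_+^mw = 0$. Let $2 \leq l \leq i$ and suppose $w_{l-1}$ has been found. Then $uw_{l-1}$ has degree $1-m-l$. By (\ref{lift}), the obstruction to lifting it to $T_l$ lies in $(W^{i+1-l}_0)^{b_l}$. This is zero since $1 \leq i+1-l < i$. Take $w_l$ to be a lift.

Now $w_i = 0$ by Lemma \ref{Tzero}, and so $u^{i-1}w = 0$.
\end{proof}

\begin{theorem}\label{ann}
Let $i \geq 1$ and assume $W^j_0 = 0$ for $1 \leq j < i$.
\begin{enumerate}[\rm 1.]
\item If $W^i_0 = 0$, then $u^{i-1}W^i_n = 0$ for all $n \leq 0$.
\item If $W^i_0 \neq 0$, then $u^iw = 0$ for some non-zero $w \in W^i_0$.
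\end{enumerate}
\end{theorem}
\begin{proof}
1. For $m \geq 1$ the monomials of degree $m$ carry $W^i_{-m}$ into $W^i_0 = 0$. Apply Proposition \ref{stair}.

2. The $A$-module $W^i_0$ is $I$-torsion, so it contains $w \neq 0$ with $Iw = 0$. Then $uw \in W^i_{-1}$, and $X_l(uw) = x_lw = 0$ for all $l$. Apply Proposition \ref{stair} to $uw$ with $m = 1$.
\end{proof}

The same modules give the following lemma. It is a version for $\cL$ of the tameness of local cohomology at the finiteness dimension; compare \cite{BHe}.

\begin{lemma}\label{tame}
Let $i \geq 1$ and assume $W^j_n = 0$ for $j < i$ and $n \ll 0$. Then $W^i_n$ is either zero for all $n \ll 0$ or non-zero for all $n \ll 0$.
\end{lemma}
\begin{proof}
Take $m = 1$ in \ref{tower} and let $n \ll 0$. By (\ref{lift}), the maps $(T_l)_n \to (T_{l-1})_n$ are onto for $2 \leq l \leq i$. So $(T_1)_n = 0$ by Lemma \ref{Tzero}. Then (\ref{lift}) with $l = 1$ embeds $W^i_n$ in $(W^i_{n+1})^s$. Thus, for all sufficiently negative $n$, $W^i_{n+1} = 0$ implies $W^i_n = 0$.
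\end{proof}

\section{Powers of $I$}

We keep the setup \ref{setup}. The next definition and theorem extend \cite[7.4, 7.5]{P1}; see also \cite[Section 3]{GMP}.

\begin{definition}\label{xi}
Let $\xi_I(M)$ be the least $i \geq 0$ such that $i = g$, or $W^i_0 \neq 0$, or $W^i_n \neq 0$ for infinitely many $n < 0$.
\end{definition}

For a graded module $E$ let $\beg E$ and $\e E$ be the infimum and the supremum of $\{n \mid E_n \neq 0\}$.

\begin{theorem}\label{limit}
Set $\xi = \xi_I(M)$. Then $\depth_\aF G_{I^n}(M) \leq \xi$ for all $n \geq 1$. Equality holds for $n \gg 0$; more precisely, it holds whenever
\[
n > \e H^{i+1}(G) \quad \text{and} \quad n \geq -\beg H^i(G) \qquad \text{for all } i < \xi .
\]
\end{theorem}
\begin{proof}
We use Lemma \ref{basic}.2. For the inequality we must find $m \in n\Z$ with $W^\xi_m \neq 0$. If $W^\xi_0 \neq 0$, take $m = 0$. If $\xi = g$, any large $m$ works by Lemma \ref{basic}.1. In the remaining case, any sufficiently negative $m$ works by Lemma \ref{tame}.

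Now let $i < \xi$. Then $W^i_0 = 0$, and by Lemma \ref{basic}.1 only finitely many components of $W^i$ are non-zero. By (\ref{les}) and \ref{facts}, the conditions on $n$ therefore hold for $n \gg 0$. Suppose $W^i \neq 0$ and put $p = \beg W^i$ and $q = \e W^i$. By (\ref{les}), $H^i(G)_{p-1}$ maps onto $W^i_p$, and $W^i_q$ embeds in $H^{i+1}(G)_q$. For $n$ as in the statement this gives $-n < p \leq q < n$. So $W^i_m = 0$ for all $m \in n\Z$.
\end{proof}

\begin{proposition}\label{reduce}
Let $2 \leq r \leq g$ and $c \geq 1$. Then $\xi_I(M) \geq r$ if and only if
\begin{enumerate}[\rm (i)]
\item $H^i(G_{I^c}(M))_n = 0$ for $2 \leq i < r$ and $n \ll 0$, and
\item $W^i_0 = 0$ for $1 \leq i < r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Replacing $I$ by $I^c$ changes neither $W^i_0$ nor, by Theorem \ref{limit}, $\xi_I(M)$. So let $c = 1$. The conditions are necessary by (\ref{les}).

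Conversely assume (i) and (ii). By Theorem \ref{ann}.1 we have $W^1_n = 0$ for $n \leq 0$. For $2 \leq i < r$, (i) and (\ref{les}) show that $u$ is injective on $W^i_n$ for all $n \ll 0$. Since $W^i$ is $u$-torsion, $W^i_n = 0$ for $n \ll 0$.
\end{proof}

\section{A criterion for $\xi_I(M) \geq r$}

We first treat arbitrary ideals. For $1 \leq j \leq r-1$ put
\[
\theta_j = \iota_{r-1}\pi_j \colon G^{[j]} \xar G^{[r-1]}(2-r).
\]
We have $G^{[j]} = G^{[r-1]}/u^jG^{[r-1]}$, and $\theta_j$ is induced by multiplication by $u^{r-2}$. So condition 2 below depends only on the graded $R^*$-module $G^{[r-1]}$.

\begin{theorem}\label{general}
(With hypothesis as in \ref{setup}.) Let $2 \leq r \leq g$. The following are equivalent:
\begin{enumerate}[\rm 1.]
\item $\depth_\aF G_{I^n}(M) \geq r$ for all $n \gg 0$.
\item $H^i(G)_n = 0$ for $2 \leq i < r$ and $n \ll 0$, and the maps
\[
\theta_j \colon H^i(G^{[j]})_{-j} \xar H^i(G^{[r-1]})_{2-r-j}
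\]
are zero for $1 \leq j \leq i < r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $c = r-1$. By Theorem \ref{limit} and Proposition \ref{reduce}, it suffices to show that the maps $\theta_j$ above all vanish if and only if $W^i_0 = 0$ for $1 \leq i < r$.

Assume these $W^i_0$ vanish, and let $z \in H^i(G^{[j]})_{-j}$. Then $\epsilon_jz \in W^i_0 = 0$, so $\epsilon_1\pi_jz = 0$ by (\ref{compat}). Hence $\pi_jz = \delta_1w$ for some $w \in W^{i-1}_{-j}$, and $\theta_jz = \delta_cu^{c-1}w$. If $i = 1$ then $w = 0$. If $i \geq 2$ then $u^{i-2}w = 0$ by Theorem \ref{ann}.1, and $c - 1 \geq i-2$. In both cases $\theta_jz = 0$.

Conversely, let $i < r$ be least with $W^i_0 \neq 0$. By Theorem \ref{ann}.2 there are $w \in W^i_0$ and $1 \leq j \leq i$ with $u^jw = 0$ and $u^{j-1}w \neq 0$. By (\ref{les}) we can write $w = \epsilon_jz$ with $z \in H^i(G^{[j]})_{-j}$. Now (\ref{compat}) gives $\epsilon_c\theta_jz = \epsilon_1\pi_jz = u^{j-1}w \neq 0$. So $\theta_j \neq 0$.
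\end{proof}

When $r = 2$ the only map is the identity of $H^1(G)_{-1}$. For an ideal of definition we can dispense with the maps and count lengths.

\begin{theorem}\label{main}
Let $(A,\m)$ be a Noetherian local ring, $M \neq 0$ a finite $A$-module with $\depth M \geq r \geq 2$, and $I$ an ideal of definition for $M$. Fix $c \geq r-1$ and set
\[
h^j(n) = \lambda\big(H^j(G_{I^c}(M))_n\big), \qquad \chi_i = \sum_{j=1}^{i} (-1)^{i-j}\, h^j(j-i-1).
\]
Then $\depth G_{I^n}(M) \geq r$ for all $n \gg 0$ if and only if
\begin{enumerate}[\rm (a)]
\item $H^i(G_{I^c}(M))$ has finite length for $2 \leq i < r$, and
\item $\chi_i = 0$ for $1 \leq i < r$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $\aF = \m$. Each $h^j(n)$ is finite, and it is zero for $n \gg 0$. So (a) is condition (i) of Proposition \ref{reduce}. We show that (b) is equivalent to condition (ii). By induction on $i$ it is enough to prove the following.

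\textbf{Claim:} Let $1 \leq i < r$ and suppose $W^j_0 = 0$ for $j < i$. Then $\chi_i = 0$ if and only if $W^i_0 = 0$.

Since $H^j(G_{I^c}(M))_n = H^j(G^{[c]})_{cn}$, (\ref{les}) gives exact sequences
\begin{equation}\label{short}
0 \xar \frac{W^{j-1}_{cn}}{u^cW^{j-1}_{c(n+1)}} \xar H^j(G_{I^c}(M))_n \xar \big(0 :_{W^j_{c(n+1)}} u^c\big) \xar 0 .
\end{equation}
As $c \geq i$, Theorem \ref{ann}.1 shows that $u^c$ kills $W^j_m$ for all $j < i$ and $m \leq 0$. For $0 \leq j < i$ put $\ell_j = \lambda(W^j_{c(j-i)})$; note that $\ell_0 = 0$. Taking $n = j-i-1$ in (\ref{short}), we see that the $\ell_j$ are finite and that
\begin{align*}
h^j(j-i-1) &= \ell_{j-1} + \ell_j \qquad (1 \leq j < i), \\
h^i(-1) &= \ell_{i-1} + \lambda\big(0 :_{W^i_0} u^c\big).
\end{align*}
The alternating sum telescopes to $\chi_i = \lambda(0 :_{W^i_0} u^c)$. Using $c \geq i$ again, Theorem \ref{ann}.2 shows that this is zero exactly when $W^i_0 = 0$.
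\end{proof}

\begin{remark}
If $\chi_1 = 0$ then $W^1_n = 0$ for $n \leq 0$, so $h^1(n) = 0$ for all $n < 0$. For $r = 3$, condition (b) therefore reads $h^1(-1) = h^2(-1) = 0$. For $r = 4$ one adds the equation $h^3(-1) = h^2(-2)$.
\end{remark}

An Artinian local ring is a quotient of an Artinian Gorenstein local ring, for instance of its trivial extension by the injective hull of the residue field. So a presentation as below always exists.

\begin{corollary}\label{ext}
Let $(A,\m)$ be a Noetherian local ring with $\depth A \geq r \geq 2$. Write $G_{\m^{r-1}}(A) = B/\q$, where $B = B_0[Z_1,\ldots,Z_e]$ is a standard graded polynomial ring over an Artinian Gorenstein local ring. Put $K^j = \Ext^{e-j}_B(B/\q, B)$. Then $\depth G_{\m^n}(A) \geq r$ for all $n \gg 0$ if and only if $K^i$ has finite length for $2 \leq i < r$ and
\[
\sum_{j=1}^{i} (-1)^{i-j}\lambda\big(K^j_{\,i+1-j-e}\big) = 0 \qquad \text{for } 1 \leq i < r.
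\]
\end{corollary}
\begin{proof}
The graded canonical module of $B$ is $B(-e)$. Graded local duality \cite[3.6.19]{BH} gives $h^j(n) = \lambda(K^j_{-n-e})$. Apply Theorem \ref{main} with $c = r-1$.
\end{proof}

For $r = 2$ and $B_0 = A/\m$ this is \cite[Theorem 9.4]{P1}.

\section{A construction}

Prescribing local cohomology by means of syzygies goes back to Evans and Griffith \cite{EG}. Our rings also generalize an example of Wang discussed in \cite{CPR}; that example is the case $d = 2$ with the single block $(k;1,2)$ below.

\begin{s}\textbf{Setup:}\label{blocks}
From now on $k$ is an infinite field, $d \geq 1$, $S = k[X_1,\ldots,X_d]$ and $P = S[u]$, with $\deg X_l = 1$ and $\deg u = -1$. For $S$-modules, $H^i$ means $H^i_{S_+}$. For each finite graded $S$-module $E$ that occurs, we fix a minimal homogeneous generating set. It defines an exact sequence
\[
0 \xar E' \xar F \xar E \xar 0
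\]
with $F$ free. Note that $H^i(E') \cong H^{i-1}(E)$ for $i < d$.

A \emph{block} is a triple $(E;p,q)$, where $p < q$ are integers and $E(-p)$ lives in positive degrees. To it we attach the graded $P$-module
\[
N(E;p,q) = \bigoplus_{-q \leq l < -p} E'u^l \ \oplus \ \bigoplus_{l \geq -p} Fu^l \ \subseteq \ F[u,u^{-1}].
\]
Its \emph{standard generators} are the elements $fu^{-p}$, with $f$ in the basis of $F$, and $yu^{-q}$, with $y$ a fixed generator of $E'$. All of them have positive degree.

Write $N = N(E;p,q)$. Then $N_u = F[u,u^{-1}]$. Comparing coefficients of the powers of $u$ gives an isomorphism of graded $S$-modules
\begin{equation}\label{Nloc}
N_u/N \ \cong \ \bigoplus_{m > q} F(-m) \ \oplus \bigoplus_{p < m \leq q} E(-m).
\end{equation}
For $1 \leq c \leq q-p$ the same comparison gives
\[
N/u^cN = \bigoplus_{l=0}^{c-1} E'u^{l-q} \oplus \bigoplus_{l=0}^{c-1} Eu^{l-p}.
\]
Hence there is an isomorphism of graded $P$-modules
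\begin{equation}\label{Nmod}
N/u^cN \ \cong \ \big(E(-p) \oplus E'(-q)\big) \otimes_k k[u]/(u^c),
\end{equation}
which takes the standard generators to the fixed generators of $E$ and $E'$.
\end{s}

\begin{proposition}\label{ring}
Let $(E_\nu;p_\nu,q_\nu)$ be a finite list of blocks and put $N = \bigoplus_\nu N(E_\nu;p_\nu,q_\nu)$. One can attach to this list a $d$-dimensional \CM\ local ring $(A,\m)$ with the following properties, where $M = A$ and $I = \aF = \m$.
\begin{enumerate}[\rm 1.]
\item For $i < d$ there is an isomorphism of graded vector spaces
\[
W^i \cong \bigoplus_\nu \ \bigoplus_{p_\nu < m \leq q_\nu} H^i(E_\nu)(-m).
\]
\item Up to isomorphism, the graded $k[u]$-algebra $G^{[c]}_\m(A)$ depends only on the graded $P$-module $N/u^cN$ together with the images of the standard generators.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_e$ be the standard generators of $N$, of degrees $w_1,\ldots,w_e \geq 1$. Take variables $Y_a$ of degree $1$ and set
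\[
\Lambda = P[Y_1,\ldots,Y_e]\big/\big(Y_aY_b \ (a \neq b), \ Y_a^{w_a+1}\big).
\]
Then $\Lambda = \Phi \oplus Z$. Here $\Phi$ is $P$-free on $1$ and the $Y_a^l$ with $1 \leq l < w_a$, and $Z$ is $P$-free on the $Y_a^{w_a}$. Let $K$ be the kernel of the surjection $Z \to N$ given by $Y_a^{w_a} \mapsto f_a$. Every $Y_b$ kills $Z$, so $K$ is a homogeneous ideal of $\Lambda$. Put $\cA = \Lambda/K$. As a graded $P$-module, $\cA = \Phi \oplus N$. In particular $u$ is a non-zerodivisor on $\cA$.

The $k$-algebra $\cA$ is generated by $u$ and elements of degree $1$. So for $n \geq 1$ we have $\cA_{-n} = u^n\cA_0$ and $\cA_n = (\cA_1)^n$. Put $\n = u\cA_1 \subseteq \cA_0$ and $t = u^{-1}$. It follows that
\[
\cA_u = \cA_0[t,t^{-1}] \qquad \text{and} \qquad \cA = \cA_0[\n t, t^{-1}].
\]
Also $\cA_0/\n = (\cA/u\cA)_0 = k$, so $\n$ is a maximal ideal. Since $\cA_u$ is a graded free $P_u$-module of finite rank, $\cA_0$ is finite and free over the polynomial ring $k[uX_1,\ldots,uX_d]$. Therefore $A = (\cA_0)_\n$ is \CM\ of dimension $d$. Localizing at $\n$ does not change the modules $\cA_0/\n^n$. Hence
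\[
\cL = \cA_u/\cA \qquad \text{and} \qquad G^{[c]}_\m(A) = \cA/u^c\cA .
\]

The $Y_a$ are nilpotent, so $(\n, \n t)\cA$ and $S_+\cA$ have the same radical. Thus $W^i = H^i_{S_+}(\Phi_u/\Phi \oplus N_u/N)$. The $S$-module $\Phi_u/\Phi$ is free, and 1 follows from (\ref{Nloc}). Finally $\cA/u^c\cA$ is the quotient of $\Lambda/u^c\Lambda$ by the kernel of $Z/u^cZ \to N/u^cN$. This proves 2.
\end{proof}

\begin{s}\label{syz}
For $0 \leq i < d$ let $\Omega_i$ be the $i$-th syzygy of $k$ over $S$. It is generated in degree $i$. Its only non-zero local cohomology module of index less than $d$ is $H^i(\Omega_i) = k$, in degree $0$.

We also use truncations. If $H^0(E) = H^1(E) = 0$, then $H^0(E_{\geq n}) = 0$, $H^1(E_{\geq n}) = E/E_{\geq n}$, and $H^j(E_{\geq n}) = H^j(E)$ for $j \geq 2$.
\end{s}

\section{Optimality and examples}

In this section $\m$ denotes the maximal ideal of whichever local ring is being considered.

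\begin{theorem}\label{sharp}
Let $d \geq 3$. There are \CM\ local rings $A_2,\ldots,A_d$ of dimension $d$ such that, for $2 \leq j \leq d$,
\[
\xi_\m(A_j) = j \qquad \text{and} \qquad G^{[j-1]}_\m(A_j) \cong G^{[j-1]}_\m(A_d) \ \text{ as graded $k[u]$-algebras.}
\]
In particular $G_{\m^c}(A_j) \cong G_{\m^c}(A_d)$ for all $c < j$.
\end{theorem}
\begin{proof}
For $2 \leq i < d$ put $E_i = (\Omega_i)_{\geq i+1}$. By \ref{syz} and \ref{blocks}, the local cohomology of $E_i$ and $E_i'$ of index less than $d$ is as follows:
\begin{itemize}
\item $H^1(E_i)$ and $H^2(E_i')$ have finite length and live in degree $i$;
\item $H^i(E_i) = k$ and, if $i+1 < d$, $H^{i+1}(E_i') = k$, both in degree $0$;
\item all the others are zero.
\end{itemize}
Consider the two lists
\[
\cB_i \colon \ (E_i;-i,-1), \ (E_i';0,i-1) \qquad \text{and} \qquad \cB_i^* \colon \ (E_i;-i,0), \ (E_i';-1,i-1).
\]
These are blocks, since $E_i$ and $E_i'$ live in degrees $> i$. Let $A_d$ be the ring attached to $\cB_2,\ldots,\cB_{d-1}$. For $j < d$ let $A_j$ be the ring obtained by using $\cB_j^*$ in place of $\cB_j$.

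By Proposition \ref{ring}.1, for each of these rings the modules $W^0,\ldots,W^{d-1}$ have finite length. The blocks of $\cB_i$ and $\cB_i^*$ have $p \geq -i$, so the cohomology living in degree $i$ contributes only in positive degrees. A copy of $k$ in degree $0$ contributes in the degrees $m$ with $p < m \leq q$. Hence $\cB_i$ contributes nothing in degree $0$. The list $\cB_j^*$ contributes $k$ to $W^j_0$ and nothing to $W^l_0$ for $l < j$. By Definition \ref{xi}, $\xi_\m(A_j) = j$ for $2 \leq j \leq d$.

Now let $j < d$. All four blocks in $\cB_j$ and $\cB_j^*$ have $q - p \geq j-1$. By (\ref{Nmod}), each of the two lists contributes to $N/u^{j-1}N$ the module
\[
\big(E_j(j) \oplus E_j'(1) \oplus E_j' \oplus E_j''(1-j)\big) \otimes_k k[u]/(u^{j-1}),
\]
with the same generators. The other blocks of $A_j$ and $A_d$ are identical. So Proposition \ref{ring}.2 gives the required isomorphism. For the last assertion, reduce modulo $u^c$ and take the $c$-th Veronese subring.
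\end{proof}

Let $3 \leq r \leq d$. Then $A_{r-1}$ and $A_d$ have the same $G^{[r-2]}$, and the same $G_{\m^c}$ for every $c \leq r-2$. Only $A_d$ has $\xi_\m \geq r$. Thus the number $r-1$ is best possible in both Theorem \ref{general} and Theorem \ref{main}.

\begin{corollary}\label{drop}
Let $d \geq 3$ and $A = A_d$. Then $\xi_\m(A) = d$, while $\xi_\m(A/xA) = 1$ for every superficial element $x \in \m$.
\end{corollary}
\begin{proof}
We have $W^2_0 = 0$, and the block $(E_2;-2,-1)$ gives $W^2_{-1} \neq 0$. Put $B = A/xA$ and let $\cL(B) = \bigoplus_{n \geq 1} B/\m^nB$. The map $xt \colon \cL(-1) \to \cL$ has cokernel $\cL(B)$ and a kernel of finite length. As in \cite[6.3]{P1} we get an exact sequence
\[
H^1(\cL(B))_0 \xar W^2_{-1} \xar W^2_0 = 0 .
\]
So $H^1(\cL(B))_0 \neq 0$. As $\depth B > 0$, Definition \ref{xi} gives $\xi_\m(B) = 1$.
\end{proof}

\begin{example}\label{exa}
\emph{Condition {\rm (a)} of Theorem \ref{main} does not follow from {\rm (b)}.} Let $d = r = 3$ and $J = (X_2,X_3)$. Then $H^0(J) = H^1(J) = 0$, and $H^2(J) \cong H^1(k[X_1])$ is non-zero exactly in the negative degrees. Put $E = (J(-1))_{\geq 3}$ and use the single block $(E;-2,-1)$. By \ref{syz} and Proposition \ref{ring}, $W^0 = 0$, $W^1$ lives in degree $1$, and $W^2_n \neq 0$ exactly for $n < 0$. So $\xi_\m(A) = 2$. On the other hand $\chi_1 = \chi_2 = 0$ for every $c \geq 2$, by the Claim in the proof of Theorem \ref{main}.
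\end{example}

\begin{example}\label{exb}
\emph{For no fixed $c$ can {\rm (b)} be replaced by the vanishing of the $h^i(-1)$.} Let $d \geq 4$ and $c \geq 1$. The module $V = (S/S_+^c)(c-1)$ is non-zero exactly in degrees $1-c,\ldots,0$. Its second syzygy $V''$ is generated in degree $2$, and $H^2(V'') = V$ is its only local cohomology of index less than $d$. Use the single block $((V'')_{\geq 3};-2,-1)$. Then $W^1$ lives in degree $1$, $W^2 \cong V(1)$, and the other $W^i$ with $i < d$ vanish. So $\xi_\m(A) = d$. However, (\ref{short}) embeds $W^2_{-c} \neq 0$ in $H^3(G_{\m^c}(A))_{-1}$.
\end{example}

\begin{example}\label{dimtwo}
Let $d = 2$ and use the single block $(S_{\geq 2};-1,0)$. Then $W^0 = 0$ and $W^1 \cong S/S_{\geq 2}$. So $\xi_\m(A) = 1$, and by (\ref{les}) both $H^0(G)$ and $H^1(G)$ have finite length. Thus $A$ is a two-dimensional \CM\ ring such that $G_\m(A)$ is generalized \CM\ and no $G_{\m^n}(A)$ is \CM. This is the example asked for in \cite[7.14]{P1}.
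\end{example}

\begin{remark}
The rings in this section are not reduced. We do not know whether the exponent $r-1$ remains optimal for domains. Nor do we know whether, for every $r$ and an arbitrary ideal $I$, the module $G^{[r-1]}$ in Theorem \ref{general} can be replaced by its Veronese submodule $G_{I^{r-1}}(M)$.
\end{remark}

\section{Depth functions}

\begin{theorem}\label{functions}
Let $d \geq 1$ and let $f$ be a function from the positive integers to $\{0,\ldots,d\}$. There is a $d$-dimensional \CM\ local ring $(A,\m)$ with $\depth G_{\m^n}(A) = f(n)$ for all $n \geq 1$ if and only if the following hold:
\begin{enumerate}[\rm 1.]
\item $f(n)$ is a positive constant for $n \gg 0$.
\item $f(n) \leq f(mn)$ for all $m,n \geq 1$.
\item If $f(1) = 0$, then $f(n) = 0$ for some $n \geq 2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions 1 and 2 are necessary by Theorem \ref{limit} and Lemma \ref{basic}.2. For 3, note that $W^0_1 \subseteq A/\m$. If $W^0_1 \neq 0$, then $(\m t)^l$ kills $1 \in A/\m$ for some $l$. This means $\m^l = \m^{l+1}$, which is impossible since $d \geq 1$. So if $f(1) = 0$, then $W^0_n \neq 0$ for some $n \geq 2$, and $f(n) = 0$.

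Conversely, assume 1, 2 and 3, and let $\xi$ be the eventual value of $f$. By 2 we have $f \leq \xi$. Let $\Sigma$ be the finite set of all $m$ with $f(m) < \xi$ and $f(m) + m \geq 2$. For each $m \in \Sigma$ take the block $(\Omega_{f(m)};m-1,m)$. Its only contribution to $W^0,\ldots,W^{d-1}$ is a copy of $k$ in $W^{f(m)}_m$. If $\xi < d$, add the block $((\Omega_\xi)_{\geq 2};-1,0)$. Among $W^0,\ldots,W^{d-1}$ it contributes only to $W^\xi$, and it makes $W^\xi_0 \neq 0$.

Let $A$ be the ring attached to this list. Lemma \ref{basic} gives
\[
\depth G_{\m^n}(A) = \min\big(\{\xi\} \cup \{f(m) \mid m \in \Sigma, \ n \text{ divides } m\}\big).
\]
By 2 this is at least $f(n)$. Equality is clear if $f(n) = \xi$ or $n \in \Sigma$. The only other case is $n = 1$ with $f(1) = 0$, and there equality follows from 3.
\end{proof}

\end{document}
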